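# COMMON BROUWER LINES AND FREE LINES ON THE OPEN ANNULUS

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* Primary 37E30; Secondary 37E45.

**Abstract.** Let $H$ be a homeomorphism of the open annulus, isotopic to the identity, with no free essential circle. We show that finitely many fixed point free lifts of powers of $H$ have a common Brouwer line joining the two ends, except in one configuration, for which we give a necessary and sufficient condition. The exception is real: we construct a fixed point free area preserving diffeomorphism with no free essential circle and no free line joining the ends. This answers a question of Guillou in the negative.

## 0. Introduction.

Throughout, $H$ is a homeomorphism of $A={\bf R}/{\bf Z}\times{\bf R}$ isotopic to the identity, $h$ is a lift of $H$ to ${\bf R}^2$, and $t(x,y)=(x+1,y)$. For a rational $r=p/q$ in lowest terms with $q\ge1$, we put $h_r=t^{-p}h^q$. A set is **free** if it is disjoint from its image. An **essential circle** is a non contractible simple closed curve of $A$. An **essential line** is a properly embedded line joining the two ends of $A$, or a lift of such a line. We prove:

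**0.1 Theorem.** *Let $F$ be a finite set of rationals such that $h_r$ has no fixed point for $r\in F$. Then at least one of the following holds.*

1. *Some essential circle is free under $H$.*
2. *Some essential line of ${\bf R}^2$ is a Brouwer line for all the $h_r$, $r\in F$.*
3. *There are $a<b$ in $F$ such that every rational of $]a,b[$ is the rotation number of a periodic point of $H$.*

The case $F=\{0\}$ is the main theorem of Guillou [G2], also proved by Sauzet [S], and our proof uses it. Guillou asks whether, for $H$ without fixed point, the line can be chosen free under $H$ itself. The next two theorems settle this question and its analogue for several iterates.

**0.2 Theorem.** *Let $n\ge1$, and suppose that $H$ has no periodic point of period at most $\max(2,2n-1)$. Then $H$ has a free essential circle, or some essential line of $A$ is disjoint from its first $n$ iterates.*

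*For $n=1$ it is enough that $H$ have no fixed point and that some integer $q\geq2$ not be the least period of a periodic point.*

**0.3 Theorem.** *For any rationals $a<b$, there is a $C^\infty$ diffeomorphism $H$ of $A$, isotopic to the identity and preserving a smooth area form of finite total area, with a lift $h$ such that:*

- *the rotation numbers of the periodic points are exactly the rationals of $]a,b[$;*
- *no essential line of ${\bf R}^2$ is free under both $h_a$ and $h_b$.*

*In particular, there is such a diffeomorphism with no fixed point, no free essential circle and no free essential line. The bound $\max(2,2n-1)$ in Theorem 0.2 is optimal for every $n$.*

We can also say exactly when a common line exists in the third case of Theorem 0.1. Call a point **slow** for a map $g$ if there is a compact set from which each point of its backward orbit can be reached by arbitrarily fine pseudo-orbits of $g$ (see Definition 4.1).

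**0.4 Theorem.** *In Theorem 0.1, suppose that 1 fails and that 3 holds for $a<b$. Then 2 holds if and only if no point of ${\bf R}^2$ is slow for both $h_a$ and $h_b$, and no point is slow for both $h_a^{-1}$ and $h_b^{-1}$.*

**Note.** The closest earlier results are the line translation theorem of Béguin, Crovisier and Le Roux [BCL], for homeomorphisms preserving a finite area, and its extension by Wang [W] to homeomorphisms with no free essential circle. They need a non empty rotation set (defined through recurrent points, or in a weaker sense in [W]) whose closure lies inside an open Farey interval. Our theorems need no recurrence, and Corollary 3.3 extends the line translation theorem to rotation sets accumulating at one end of the interval.

It is asked in [BCL] whether the word "closure" can be dropped altogether. Corollary 3.3 gives a positive answer unless the rotation set is dense in the Farey interval. In that last case Theorem 0.4 applies, but we do not decide whether its obstruction can occur when neither end of the interval is the rotation number of a recurrent point.

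On the closed annulus, a fixed point free homeomorphism isotopic to the identity always has a free essential circle or a free arc joining the boundary components [G1]. Theorem 0.3 is therefore an effect of non compactness.

Our method replaces lines by functions, in the spirit of the work of Schwartzman [Sc] and Fried [Fr] on cross sections and of Conley [C] on Lyapunov functions. Section 1 sets up this dictionary and section 2 derives a rotation interval from it. Section 3 contains the key step, Lemma 3.1, and the proofs of Theorems 0.1 and 0.2. Theorems 0.4 and 0.3 are proved in sections 4 and 5.

## 1. Angle functions and Brouwer lines.

A **Brouwer homeomorphism** $g$ is an orientation preserving homeomorphism of the plane without fixed point. A **Brouwer line** for $g$ is a free properly embedded line $L$ separating $g(L)$ from $g^{-1}(L)$. We use three known results.

- **Brouwer's theorem** [B], [G1]. Every point lies on a Brouwer line for $g$.
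- **Franks' lemma** [F]. There is no cyclic sequence $(D_i)_{i\in{\bf Z}/k{\bf Z}}$ of pairwise disjoint free open discs with $g^{n_i}(D_i)\cap D_{i+1}\ne\emptyset$ and $n_i\ge1$ for all $i$.
- **Guillou's theorem** [G2]. If $h$ has no fixed point, then $H$ has a free essential circle, or some essential line is a Brouwer line for $h$.

Let $G$ be the abelian group generated by $h$ and $t$, and let $B_j={\bf R}\times[-j,j]$. For an essential line $L\subset{\bf R}^2$, let $R(L)$ be its right side, that is, the component of ${\bf R}^2\setminus L$ which contains $t^k(z)$ for every $z$ and all large $k$. Write $L<L'$ if $L'\subset R(L)$. Disjoint essential lines are comparable, $L<t(L)$, and $G$ preserves this order. So an essential line is a Brouwer line for a fixed point free $g\in G$ as soon as it is free under $g$.

**1.1 Definition.** An **angle function** is a continuous $\varphi:{\bf R}^2\to{\bf R}$ with $\varphi\circ t=\varphi+1$. We put $\Delta\varphi=\varphi\circ h-\varphi$ and
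$$\mathcal L=\{a\in{\bf R}:\ \Delta\varphi>a \text{ for some }\varphi\},\qquad \mathcal U=\{b\in{\bf R}:\ \Delta\varphi<b \text{ for some }\varphi\}.$$
All inequalities between functions are pointwise.

Any number less than an element of $\mathcal L$ is in $\mathcal L$, and symmetrically for $\mathcal U$. The difference of two angle functions descends to $A$, so it is bounded on each $B_j$. A continuous function on $A$ can be approximated by a smooth one within any positive continuous error. Hence angle functions and functions on $A$ can be smoothed while keeping strict inequalities such as $a<\Delta\varphi<b$ or $f\circ H>f$.

**1.2 Remark.** Let $r=p/q$. If $\Delta\varphi>r$, then $\varphi\circ h_r>\varphi$. Conversely, if $\varphi\circ h_r>\varphi$, the **average** $\varphi^*=\frac1q\sum_{j=0}^{q-1}\varphi\circ h^j$ is an angle function, and $\Delta\varphi^*=(\varphi\circ h^q-\varphi)/q>r$. The same holds with all inequalities reversed.

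**1.3 Lemma.** *Suppose that $a<\Delta\varphi<b$, where $-\infty\le a<b\le+\infty$. Then there is an essential line $L$ such that, for all integers $p$ and $q\ge1$,*
$$L<t^{-p}h^q(L)\ \text{ if } p/q\le a,\qquad t^{-p}h^q(L)<L\ \text{ if } p/q\ge b .$$

*Proof.* Take $\varphi$ smooth, let $c$ be a regular value, and put $Z=\varphi^{-1}(c)$. Each $Z\cap B_j$ is compact. The far right parts of all the bands $B_j$ lie in one component $C$ of $\{\varphi>c\}$, and their far left parts lie in one component $C'$ of $\{\varphi<c\}$.

Follow a path from $C$ to $C'$ transverse to $Z$, and let $L$ be the component of $Z$ through which it last leaves $\overline C$. Then $L\subset\overline C$ separates $C$ from $C'$. So $L$ meets every horizontal line, and it meets each band in a compact set. It is therefore a line going from $y=-\infty$ to $y=+\infty$. It is disjoint from $t^k(L)\subset\{\varphi=c+k\}$ for $k\neq0$, so it is essential, and $C\subset R(L)$.

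Let $g\in G$ satisfy $\varphi\circ g>\varphi$. The connected set $g(\overline C)$ lies in $\{\varphi>c\}$, and it meets $C$ because $g$ commutes with $t$. Hence $g(L)\subset C$, and $L<g(L)$. Apply this to $t^{-p}h^q$ when $p/q\le a$, and to its inverse when $p/q\geq b$. ∎

**1.4 Lemma.** *Suppose that $h_r$ has no fixed point, and let $L$ be an essential line. If $L<h_r(L)$ then $r\in\mathcal L$. If $h_r(L)<L$ then $r\in\mathcal U$.*

*Proof.* Let $g=h_r^{\pm1}$ be such that $L<g(L)$. By Remark 1.2 it suffices to find an angle function with $\varphi\circ g>\varphi$.

Fix $z\in{\bf R}^2$ and put $U=\overline{R(L)}$. After translating $L$ we may assume that $z\in U\setminus t(U)$. Take a Brouwer line for $g$ through $z$, and let $D$ be its closed side such that $g(D)\subset{\rm int}\,D$. The closed set
$$E=(D\cap t^{-1}(U))\cup t(U)$$
satisfies $g(E)\subset {\rm int}\,E$ and has $z$ on its boundary.

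Choose a continuous $\chi:{\bf R}^2\to[0,1]$ equal to $1$ on $g(E)$ and to $0$ outside ${\rm int}\,E$. Then $\chi\circ g\ge\chi$, with strict inequality at $z$. Since $\chi=1$ on $gt(U)$ and $\chi=0$ outside $t^{-1}(U)$, the sums in
$$\varphi_z=\sum_{k\ge0}\chi\circ t^{-k}-\sum_{k<0}(1-\chi\circ t^{-k})$$
are locally finite. This is an angle function, and $\varphi_z\circ g\ge\varphi_z$, with strict inequality near $z$.

Countably many of these neighborhoods cover the plane. A convex combination of the corresponding $\varphi_z$, with positive weights decreasing fast enough, converges locally uniformly to the required function. ∎

## 2. The rotation interval.

CONVENTION. In sections 2, 3 and 4, **$H$ has no free essential circle**.

**2.1 Definition.** Let $\rho^-=\sup\mathcal L$ and $\rho^+=\inf\mathcal U$, taken in $[-\infty,+\infty]$. The **rotation interval** of $h$ is $I=\{r\in{\bf R}:\rho^-\le r\le\rho^+\}$.

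Let ${\rm Rot}(h)$ be the set of finite rotation numbers of recurrent points. Such a number is a limit of $m_i/n_i$, where $n_i\to+\infty$ and $t^{-m_i}h^{n_i}(z)\to z$. If $\Delta\varphi>a$, then $m_i\ge n_ia+o(1)$, and similarly for upper bounds. Thus ${\rm Rot}(h)\subset I$.

The next two lemmas are known (see [BCLP] and [W] for the first; the second is due to Guillou and Le Roux [LR]). We include the short proofs.

**2.2 Lemma.** *For $q\ge1$, $H^q$ has no free essential circle.*

*Proof.* Otherwise one closed side $E$ of such a circle satisfies $H^q(E)\subset{\rm int}\,E$. Choose closed half annuli $E_0,\dots,E_{q-1}=E$ with $H^q(E)\subset{\rm int}\,E_0$ and $E_{j-1}\subset{\rm int}\,E_j$. The closed set $E'=\bigcup_{j=0}^{q-1}H^j(E_j)$ satisfies $H(E')\subset {\rm int}\,E'$. It contains a neighborhood of one end and misses a neighborhood of the other.

Take a smooth function equal to $1$ on $H(E')$ and to $0$ outside ${\rm int}\,E'$. A regular level between $0$ and $1$ is compact, is free under $H$, and separates the ends. It contains an essential circle, a contradiction. ∎

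**2.3 Lemma.** *Franks' lemma remains true for free closed discs, any two of which are equal or have disjoint interiors.*

*Proof.* Take a shortest cyclic sequence $(D_i)$ contradicting the statement. Its discs are distinct. Choose $z_i\in D_i$ with $w_{i+1}=g^{n_i}(z_i)\in D_{i+1}$. Neither $z_i$ nor $w_i$ lies in a disc $D_j$ with $j\ne i$, since this would give a shorter cycle omitting $D_i$. Join $w_i$ to $z_i$ by an arc, possibly a point, lying in ${\rm int}\,D_i$ except perhaps for its ends. These arcs are free and pairwise disjoint. Thin open discs around them contradict Franks' lemma. ∎

**2.4 Lemma.** *Let $f:A\to{\bf R}$ be continuous with $f\circ H>f$. Then $c=\sup_\Gamma\min_\Gamma f$, taken over essential circles $\Gamma$, is finite, and $H$ has a free essential line.*

*Proof.* Suppose that $\max_{\Gamma'}f<\min_\Gamma f$ for two essential circles. Smooth $f$ and take a regular level between these values. It is free, and it separates $\Gamma$ from $\Gamma'$ in the compact annulus which they bound. So it contains a free essential circle, which is excluded. Hence $c\le\max_{\Gamma'}f$ for every $\Gamma'$. In particular $c$ is finite, and neither $\{f>c\}$ nor $\{f<c\}$ contains an essential circle.

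Let $X=\{f\ge c\}$. Take a smooth function equal to $1$ on $H(X)$ and to $0$ on $\{f\le c\}$, and let $Z$ be a regular level between $0$ and $1$. Since $Z\subset X\setminus H(X)$, it is free. An essential circle avoiding $Z$ would lie in $\{f>c\}$ or in $H(\{f<c\})$. So $Z$ meets every essential circle.

No component of $Z$ is an essential circle. Suppose that none is an essential line. Then each component $\zeta$ bounds a closed disc or half plane $D_\zeta$ in $A$. Take a non contractible loop transverse to $Z$ with the least number of intersections. If it meets $\zeta$, it has a subarc in $D_\zeta$ with ends on $\zeta$. Replacing this subarc by a path running along $\zeta$ just outside $D_\zeta$ lowers the number of intersections. So the loop avoids $Z$, and the component of $A\setminus Z$ containing it contains an essential circle. This is a contradiction. ∎

**2.5 Proposition.**

(i) *For $r$ rational, $h_r$ has no fixed point if and only if $r\in\mathcal L\cup\mathcal U$. In particular, every rational $p/q$ (in lowest terms) interior to $I$ is the rotation number of a periodic point of least period $q$.*

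(ii) *$\rho^-\le\rho^+$.*

(iii) *If $H$ has no fixed point, then $\rho^-$ and $\rho^+$ are finite.*

The realization of rationals lying between the rotation numbers of two recurrent points is classical ([F], [L], [W]).

*Proof.* (i) If $r\in\mathcal L\cup\mathcal U$, Remark 1.2 excludes a fixed point. Conversely, Lemma 2.2 allows us to apply Guillou's theorem to $H^q$ and its lift $h_r$, and Lemma 1.4 concludes.

(ii) Otherwise there are angle functions with $\Delta\alpha>a>b>\Delta\beta$. Then $f=\alpha-\beta$ descends to $A$, and $f\circ H>f+a-b$. So $\min_{H^n(\Gamma)}f\to+\infty$ for any essential circle $\Gamma$, contrary to Lemma 2.4.

(iii) Every integer belongs to $\mathcal L\cup\mathcal U$, so it suffices to exclude $\rho^-=+\infty$ and $\rho^+=-\infty$. Replacing $h$ by $h^{-1}$ exchanges these cases. Suppose that $\rho^-=+\infty$. We will construct a function $f$ as in Lemma 2.4, using a simple form of the brick decompositions of [S].

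Fix $w\in A$. Take a locally finite covering of $A$ by free closed rectangles (tiles) with disjoint interiors, such that $w$ is interior to a tile $T$. A **loop at $T$** is a sequence of lifted tiles $T_0,\dots,T_n=t^m(T_0)$, with $n\geq1$, $T_0$ a lift of $T$, and $h(T_i)\cap T_{i+1}\ne\emptyset$. Its **slope** is $m/n$.

Two loops at $T$ cannot have slopes strictly on opposite sides of an integer $k$. Indeed, they would give chains of tiles for $h_k$ from $T_0$ to $t^{-i}(T_0)$ and from $T_0$ to $t^j(T_0)$, with $i,j>0$. Concatenating $j$ translates of the first and $i$ translates of the second would contradict Lemma 2.3. So all the slopes are at most some integer $k$.

Choose $\varphi$ with $\Delta\varphi>k+1$. Cut each tile into finitely many rectangles so that $\varphi$ oscillates by less than $1$ on each new lifted tile, and so that $w$ is interior to a new tile $T'$. A loop at $T'$ would have slope greater than $k$, and it would give a loop at $T$ of the same slope. So there is no loop at $T'$.

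Let $E'$ be the union of the new tiles that can be reached from $T'$ in at least one step, a step going from a tile to one which meets its image. Put $E=E'\cup T'$. These sets are closed, $H(E)\subset{\rm int}\,E'$, and $w\notin E'$. Let $f_w:A\to[0,1]$ be continuous, equal to $1$ on $H(E)$ and to $0$ outside ${\rm int}\,E'$. Then $f_w\circ H\ge f_w$, with strict inequality near $w$. A countable convex combination of such functions satisfies $f\circ H>f$.

By Lemma 2.4, $H$ has a free essential line. A lift $L$ of it satisfies $h(L)<t^l(L)$ for large integers $l$. By Lemma 1.4, $l\in\mathcal U$, which contradicts (ii). ∎

## 3. Common Brouwer lines.

We now merge a lower bound and an upper bound, obtained from two different angle functions, into a single function. Let $a<b$, and let $\alpha,\beta$ be angle functions with $\Delta\alpha>a$ and $\Delta\beta<b$. For $z\in{\bf R}^2$ and $n\in{\bf Z}$ put
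$$\lambda_z(n)=\alpha(h^n(z))-na,\qquad \mu_z(n)=nb-\beta(h^n(z)).$$
Extend $\lambda_z$ and $\mu_z$ to ${\bf R}$, affinely between consecutive integers. Both are strictly increasing.

**3.1 Lemma.** *If $\lambda_z+\mu_z$ maps ${\bf R}$ onto ${\bf R}$ for every $z$, there is an angle function $\gamma$ with $a<\Delta\gamma<b$.*

*Proof.* The function $\lambda_z+\mu_z$ has a unique zero $s(z)$. By strict monotonicity and joint continuity, $s(z)$ depends continuously on $z$. Put
$$\gamma(z)=\lambda_z(s(z)).$$
Since $\lambda_{t(z)}=\lambda_z+1$ and $\mu_{t(z)}=\mu_z-1$, we have $s\circ t=s$, and $\gamma$ is an angle function.

Next, $\lambda_{h(z)}(s)=\lambda_z(s+1)+a$ and $\mu_{h(z)}(s)=\mu_z(s+1)-b$. So $s'=s(h(z))+1$ satisfies $(\lambda_z+\mu_z)(s')=b-a>0$, whence $s'>s(z)$. The increments of $\lambda_z$ and $\mu_z$ between $s(z)$ and $s'$ are thus positive, with sum $b-a$. Therefore
$$\Delta\gamma(z)=a+\lambda_z(s')-\lambda_z(s(z))\in\ ]a,b[\,. \qquad ∎$$

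**3.2 Proposition.** *Let $a<b$ with $a\in\mathcal L$ and $b\in\mathcal U$. If $I\ne[a,b]$, there is an angle function $\gamma$ with $a<\Delta\gamma<b$.*

*Proof.* We have $a\le\rho^-$ and $\rho^+\le b$, and one of these inequalities is strict. If $\rho^+<b$, choose $\beta$ with $\Delta\beta<b'$ for some $b'<b$. Then $\mu_z$ has slope at least $b-b'$, and Lemma 3.1 applies. The case $a<\rho^-$ is symmetric. ∎

*Proof of Theorem 0.1.* We assume that 1 fails, as in the Convention. By Proposition 2.5, $F\subset\mathcal L\cup\mathcal U$. If $F\subset\mathcal L$ or $F\subset\mathcal U$, Lemma 1.3 gives 2.

Otherwise let $a=\max(F\cap\mathcal L)$ and $b=\min(F\setminus\mathcal L)$. Then $a<b$, $b\in\mathcal U$, and $F$ does not meet $]a,b[$. If $I\neq[a,b]$, Proposition 3.2 and Lemma 1.3 give 2. If $I=[a,b]$, Proposition 2.5 gives 3. ∎

*Proof of Theorem 0.2.* Assume that there is no free essential circle. Every rational of denominator at most $n$ belongs to $\mathcal L\cup\mathcal U$. As $\rho^-$ is finite, there is a largest such rational $a=p/q$ in $\mathcal L$. The next one, $b=p'/q'$, is in $\mathcal U$.

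If $I\ne[a,b]$, Proposition 3.2 and Lemma 1.3 give an essential line $L$ disjoint from $t^{-i}h^j(L)$ for all $i\in{\bf Z}$ and $1\le j\le n$. Its projection is disjoint from its first $n$ iterates.

If $I=[a,b]$, then $(p+p')/(q+q')$ is interior to $I$, so there is a periodic point of period at most $q+q'$. Consecutive Farey fractions have coprime denominators, so $q+q'\le\max(2,2n-1)$. This is excluded. When $n=1$ we even get every least period $m\ge2$, from the rationals $a+1/m$. ∎

**3.3 Corollary.** *Let $a=p/q$ and $b=p'/q'$ with $p'q-pq'=1$. Suppose that $H$ has no free essential circle, that $h_a$ and $h_b$ have no fixed point, and that ${\rm Rot}(h)$ meets $]a,b[$ without being dense in it. Then some essential line of $A$ and its first $q+q'-1$ iterates are pairwise disjoint, and are cyclically ordered as under a rigid rotation of angle $\rho\in\,]a,b[$.*

*Proof.* Since $I$ meets $]a,b[$, we have $a\notin\mathcal U$ and $b\notin\mathcal L$. So $a\in\mathcal L$ and $b\in\mathcal U$. By Proposition 2.5 and the non density, $I\ne[a,b]$. Take $L$ from Proposition 3.2 and Lemma 1.3. No rational of denominator less than $q+q'$ lies in $]a,b[$. Hence the lines $t^{-i}h^j(L)$, for $i\in{\bf Z}$ and $0\le j<q+q'$, are ordered like the numbers $j\rho-i$. ∎

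## 4. The exceptional case.

**4.1 Definition.** Let $g\in G$ and let $K\subset{\bf R}^2$ be compact. We denote by $C(g,K)$ the set of points $z$ with the following property: for every continuous $t$-invariant function $\varepsilon>0$, there is a sequence $z_0\in K,z_1,\dots,z_n=z$, with $n\ge0$, such that
$$|z_i-g(z_{i-1})|<\varepsilon(g(z_{i-1}))\qquad(1\le i\le n).$$
A point $z$ is **slow for $g$** if there is a compact set $K$ such that $g^{-n}(z)\in C(g,K)$ for all $n\ge0$.

In this section $a=p/q<b=p'/q'$, the maps $h_a$ and $h_b$ have no fixed point, and all rationals of $]a,b[$ are rotation numbers of periodic points. None of these rationals is in $\mathcal L\cup\mathcal U$. Therefore $a\in\mathcal L\setminus\mathcal U$ and $b\in\mathcal U\setminus\mathcal L$. Since the set $F$ of Theorem 0.1 then misses $]a,b[$, Theorem 0.4 follows from Lemma 1.3 and the two propositions below.

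**4.2 Proposition.** *If some essential line $L$ is free under $h_a$ and $h_b$, then no point is slow for both $h_a$ and $h_b$, or for both their inverses.*

*Proof.* By Lemma 1.4, $h_b(L)<L<h_a(L)$. Put $U=\overline{R(L)}$. For each $m\in{\bf Z}$, the closed set $h_at^m(U)$ lies in the interior of $t^m(U)$. A given compact set is deep inside $t^m(U)$ for $m$ very negative, and misses $h_at^m(U)$ for $m$ large. So there is a continuous $t$-invariant $\varepsilon>0$ such that, for all $m$, the ball of radius $\varepsilon(w)$ about any $w\in h_at^m(U)$ lies in $t^m(U)$. It follows that $C(h_a,K)\subset t^m(U)$ whenever $K\subset t^m(U)$.

Thus, if $z$ is slow for $h_a$, its backward orbit under $h_a$ stays to the right of some translate of $L$. In the same way, if $z$ is slow for $h_b$, its backward orbit under $h_b$ stays to the left of some translate of $L$. These properties are incompatible, because
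$$h_b^{-qn}(z)=t^{(p'q-pq')n}\,h_a^{-q'n}(z)\qquad\text{and}\qquad p'q-pq'>0 .$$
For the inverses, apply the same argument to $h^{-1}$. ∎

**4.3 Proposition.** *If no point is slow for both $h_a$ and $h_b$, or for both their inverses, then there is an angle function $\gamma$ with $a<\Delta\gamma<b$.*

*Proof.* Start with angle functions such that $\Delta\alpha>a$ and $\Delta\beta<b$. We modify them so that Lemma 3.1 applies, by charging a cost for the jumps of pseudo-orbits, as in Fathi and Pageault [FP].

Let $\mathcal D$ be the set of continuous $t$-invariant distances $d$ on ${\bf R}^2$ such that
$$d(v,w)\ge2|\alpha(v)-\alpha(w)|+2|\beta(v)-\beta(w)|.$$
It is closed under sums. Given $R>0$ and a continuous $t$-invariant $\varepsilon>0$, there is $d\in\mathcal D$ such that $d(v,w)\le R$ implies $|v-w|<\varepsilon(v)$: add to the right hand side above a length metric with a large $t$-invariant density.

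Fix a band $B_j$. Let $(g,\varphi)$ be either of the pairs $(h_a,\alpha)$ and $(h_b,-\beta)$, so that $\varphi\circ g>\varphi$. For $d\in\mathcal D$ put
$$\varphi_d(z)=\sup\big(\varphi(v)-\kappa\big),\qquad \kappa=d(v,z_0)+\sum_{i=1}^n d(g(z_{i-1}),z_i),$$
where the supremum is over all $v\in B_j$ and all sequences $z_0,\dots,z_n=z$ with $n\geq0$. Since $\varphi$ increases under $g$, and changes by at most half the cost of each jump, every such sequence satisfies
$$\varphi(v)\le\varphi(z)+\kappa/2.\tag{1}$$
So $\varphi_d\le\varphi$, with equality on $B_j$. It is immediate from the definition that $\varphi_d$ is $1$-Lipschitz for $d$, that $\varphi_d\circ g\ge\varphi_d$, that $\varphi_d-\varphi$ is $t$-invariant, and that $\varphi_d$ does not increase when $d$ increases.

**4.4 Assertion.** *Given $M>0$, there is $d\in\mathcal D$ such that every $z\in B_j$ satisfies, for at least one of the two pairs,*
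$$\inf_{n\geq0}\varphi_d(g^{-n}(z))<\varphi(z)-M .$$

*Proof of the Assertion.* For each $d$, the points of $[0,1]\times[-j,j]$ at which this fails for both pairs form a compact set, which shrinks when $d$ increases. If the Assertion is false, these sets are all non empty, so they have a common point $z$.

Consider either pair, any $n\ge0$ and any $d$. There is a sequence as above, ending at $g^{-n}(z)$, with $\varphi(v)-\kappa\ge\varphi(z)-M-1$. By (1), $\varphi(v)\le\varphi(g^{-n}(z))+\kappa/2\le\varphi(z)+\kappa/2$. Hence
$$\kappa\le2M+2\qquad\text{and}\qquad|\varphi(v)-\varphi(z)|\le M+1 .$$
Thus $v$ lies in a compact subset of $B_j$ independent of $n$ and $d$. Let $K$ be its closed $1$-neighborhood. Given $\varepsilon\le1$, a suitable $d$ forces all the jumps to be smaller than $\varepsilon$, and in particular $z_0\in K$. So $g^{-n}(z)\in C(g,K)$. The point $z$ is therefore slow for both $h_a$ and $h_b$, a contradiction. ∎

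For each $j\ge1$, apply the Assertion with $M=4^j$, and put $\alpha_j=\alpha_d$ and $\beta_j=-(-\beta)_d$. The same construction with the pairs $(h_a^{-1},-\alpha)$ and $(h_b^{-1},\beta)$ gives angle functions $\alpha'_j$ and $\beta'_j$. The functions $\alpha_j,\alpha'_j$ equal $\alpha$ on $B_j$ and are non decreasing along the orbits of $h_a$. The functions $\beta_j,\beta'_j$ equal $\beta$ on $B_j$ and are non increasing along the orbits of $h_b$. Hence
$$\tilde\alpha=\tfrac13\Big(\alpha+\sum_{j\ge1}2^{-j}(\alpha_j+\alpha'_j)\Big),\qquad \tilde\beta=\tfrac13\Big(\beta+\sum_{j\ge1}2^{-j}(\beta_j+\beta'_j)\Big)$$
are angle functions, with $\tilde\alpha\circ h_a>\tilde\alpha$ and $\tilde\beta\circ h_b<\tilde\beta$.

Fix $z$, and consider the increasing sequences $\tilde\alpha(h_a^n(z))$ and $-\tilde\beta(h_b^n(z))$, $n\in{\bf Z}$. For every large $j$, one of them varies by more than $2^j/3$ over $n\le0$. So one of them is unbounded below. Likewise one of them is unbounded above.

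The same is true for the averages $\tilde\alpha^*$ and $\tilde\beta^*$ of Remark 1.2, because each term of an average is monotone along the orbit. These averages satisfy $\Delta\tilde\alpha^*>a$ and $\Delta\tilde\beta^*<b$, and the functions of section 3 attached to them satisfy
$$\lambda_z(qn)=\tilde\alpha^*(h_a^n(z)),\qquad \mu_z(q'n)=-\tilde\beta^*(h_b^n(z)).$$
So $\lambda_z+\mu_z$ is onto, and Lemma 3.1 concludes. ∎

## 5. Diffeomorphisms without free lines.

We now prove Theorem 0.3. We will build orbit segments that climb towards the upper end of $A$ and come back along one fixed descending orbit. Some will turn at mean speed close to $a$, and others at mean speed close to $b$. The points of the descending orbit will then be slow for both $h_a$ and $h_b$.

Put $\ell=b-a$ and $c=(a+b)/2$. Fix an increasing diffeomorphism $\theta:{\bf R}\to\,]0,1[$, and let $\omega=dx\wedge d\theta(y)$. This form has total area $1$ on $A$.

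**5.1 Definition.** A vector $(\xi,\eta)$, in the coordinates $(x,y)$, is **admissible** if
$$\xi>a,\qquad \xi-\eta<b,\qquad|\eta|<\ell+2 .$$
These vectors form a bounded convex open set containing $X_0=(c,0)$. A **strand** is a smooth path $\sigma:[0,1]\to A$ whose velocity is admissible and never horizontal. Its **graph** is $\{(\sigma(s),s)\}\subset A\times[0,1]$.

A smooth time dependent vector field with admissible values is bounded, so its flow exists on $[0,1]$. The time one map $h$ of the lifted field satisfies
$$\Delta x>a,\qquad \Delta(x-y)<b.\tag{2}$$

**5.2 Lemma.** *Let $N$ be a neighborhood of the graph of a strand $\sigma$. There is a smooth time dependent vector field with admissible values, preserving $\omega$, equal to $X_0$ outside a compact subset of $N$, and having $\sigma$ as a trajectory.*

*Proof.* Given $\epsilon>0$, take smooth functions $\chi$ and $\psi$ supported in $[-1,1]$, with $0\le\chi\le1$, $\chi=1$ near $0$, $\psi'(0)=1$, $-\epsilon/2\le\psi'\le1$, and $\sup|\psi|\,\sup|\chi'|\le\epsilon/2$. The field
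$$Y(u+iv)=\chi(u)\psi'(v)-i\chi'(u)\psi(v)$$
on ${\bf C}$ is divergence free and compactly supported. It satisfies $Y(0)=1$, and its values lie within $\epsilon$ of the segment $[0,1]$.

Use the local complex coordinate $\zeta=x+i\theta(y)$, in which $\omega$ is standard and $X_0=c$. Put $V(s)=\sigma'(s)-c\ne0$ and
$$X_s(\zeta)=c+V(s)\,Y\Big(\frac{\zeta-\sigma(s)}{\epsilon V(s)}\Big).$$
This field is divergence free, and $X_s(\sigma(s))=\sigma'(s)$. It differs from $X_0$ only within distance $O(\epsilon)$ of $\sigma(s)$. There its values lie within $O(\epsilon)$ of the segment $[c,\sigma'(s)]$, which consists of vectors admissible at $\sigma(s)$. Admissibility is an open condition, so by compactness any small $\epsilon$ works. ∎

**The strands.** For $k\geq0$ put $\delta_k=2^{-k-2}\ell$ and $\eta_k=\ell-2\delta_k\ge\ell/2$. Choose points $P_0,Q_0$ at height $0$ and $S_0$ at height $1$ in $A$, and define
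$$P_{k+1}=P_k+(a+\delta_k,\ \eta_k),$$
$$Q_{k+1}=Q_k+(b-\delta_k+\eta_k,\ \eta_k),$$
$$S_k=S_{k+1}+(a+\delta_k,\ -\eta_k).$$
These three displacement vectors are admissible. For a generic choice of the three initial abscissae, all the points $P_k,Q_k,S_k$ are distinct. Their heights tend to $+\infty$, and $S_k$ is one unit higher than $P_k$ and $Q_k$.

The vector $(\xi,1)$ is admissible when $a<\xi<b+1$, and this interval has length greater than $1$. So $P_k$ and $Q_k$ can both be joined to $S_k$ by straight strands of this form. **Stage $k$** consists of the five straight strands
$$P_k\to P_{k+1},\quad Q_k\to Q_{k+1},\quad S_{k+1}\to S_k,\quad P_k\to S_k,\quad Q_k\to S_k .$$

Strands of different stages have distinct initial points and distinct terminal points. Their graphs form a locally finite family of arcs in a $3$-manifold. After $C^1$ small perturbations fixing the end points, graphs of different stages are therefore disjoint. Choose a locally finite family of pairwise disjoint open sets $N_k\subset A\times[0,1]$ such that $N_k$ contains the graphs of stage $k$.

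**The vector field.** It will equal $X_0$ outside $\bigcup N_k$, and we define it on $N_k$ by induction. Suppose that it is defined on $N_0,\dots,N_{k-1}$, and that the first three strands of each of these stages are trajectories. Whatever the later choices, its time one map $H$ is then such that $H^{-k}$ is already determined near $P_k$ and $Q_k$, and $H^k$ is already determined near $S_k$.

Choose $P'_k\ne P_k$ near $P_k$, $Q'_k\ne Q_k$ near $Q_k$, and two distinct points $S'_k,S''_k\neq S_k$ near $S_k$. Take them so close that the backward trajectories of $P'_k,Q'_k$ and the forward trajectories of $S'_k,S''_k$ stay, during time $k$, within $2^{-k}$ of those of $P_k,Q_k,S_k$.

Move the last two strands of stage $k$ slightly, inside $N_k$, so that they go from $P'_k$ to $S'_k$ and from $Q'_k$ to $S''_k$. The five strands now have distinct initial points and distinct terminal points. A further small perturbation makes their graphs disjoint. Apply Lemma 5.2 in five disjoint neighborhoods contained in $N_k$. This completes the induction.

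We obtain a smooth diffeomorphism $H$, isotopic to the identity and preserving $\omega$, with a lift $h$ satisfying (2). Since the total area is finite, $H$ has no free essential circle.

**The obstruction.** The orbit segment of length $2k+1$ from $H^{-k}(P'_k)$ to $H^k(S'_k)$ starts near $P_0$ and ends near $S_0$. Its horizontal displacement is
$$\sum_{j<k}2(a+\delta_j)+O(1)=(2k+1)a+O(1).$$
The segment from $H^{-k}(Q'_k)$ to $H^k(S''_k)$ starts near $Q_0$ and ends near $S_0$. Its horizontal displacement is
$$\sum_{j<k}(a+b+\eta_j)+O(1)=(2k+1)b+O(1).$$
So, if $z$ is a lift of $S_0$, there are points $z_k\to z$ and $z'_k\to z$ such that the sequences
$$h^{-2k-1}(z_k)+\big((2k+1)a,0\big)\qquad\text{and}\qquad h^{-2k-1}(z'_k)+\big((2k+1)b,0\big)\tag{3}$$
are bounded.

Every angle function differs from $x$ by a bounded amount on each band. Hence (3) shows that $\mathcal L$ contains no number greater than $a$, and that $\mathcal U$ contains no number less than $b$. By (2), $a\in\mathcal L$ and $b\in\mathcal U$. By Proposition 2.5, the rotation numbers of the periodic points are exactly the rationals of $]a,b[$.

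Write $a=p/q$ and let $n_k$ be the integer part of $(2k+1)/q$. By (3), the points $h_a^{-n_k}(z_k)$ stay in a compact set $K$. For each fixed $n$, the point $h_a^{-n}(z)$ is the limit of the points $h_a^{-n}(z_k)$, which for large $k$ lie on forward orbits starting in $K$. So $h_a^{-n}(z)\in C(h_a,K)$, and $z$ is slow for $h_a$. Using $z'_k$, we see in the same way that $z$ is slow for $h_b$. By Proposition 4.2, no essential line is free under both $h_a$ and $h_b$.

**The particular cases.** For $(a,b)=(0,1)$, the map $H$ has no fixed point and no free essential circle. A free essential line would lift to a line free under $h_0$ and $h_1$, so there is none. This also shows that the bound of Theorem 0.2 is optimal for $n=1$.

For $n\ge2$ take $(a,b)=(1/n,1/(n-1))$. Every rational of $]a,b[$ has denominator at least $2n-1$, so $H$ has no periodic point of period at most $2n-2$. An essential line disjoint from its first $n$ iterates would lift to a line free under $h_a$ and $h_b$, so there is none. This proves Theorem 0.3. ∎
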